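\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\tO}{\widetilde O}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{Counting Latin squares with long-range neighbour balance}
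\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Roman-$k$ square is a Latin square in which, for each $i\le k$, no ordered pair of symbols appears twice at distance $i$ along the rows. These squares are the Latin case of the Tuscan-$k$ squares of Golomb and Taylor. For $k\ge2$, the known constructions cover only a sparse set of orders. We show that Roman-$k$ squares exist for every sufficiently large order $n$, even when $k$ grows as fast as $(\ln n)^{1/11}$, and that their number is $((1+o(1))n/e^{k+2})^{n^2}$. More generally, we count the Latin squares which are balanced with respect to any set of short displacements. The proof builds on the random walk method used by Glock, Gould, Joos, K\"uhn and Osthus to count Hamilton cycles in hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neighbour balance in Latin squares}
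A Latin square of order $n$ is \emph{row-complete} if every ordered pair of distinct symbols occupies two consecutive cells of some row. Such squares serve as designs for experiments in which each subject receives $n$ treatments in turn, and a treatment may influence the next one. In 1949, Williams~\cite{W} constructed them for all even $n$. Gordon~\cite{G} obtained them from sequenceable groups, and showed that a non-trivial finite abelian group is sequenceable precisely when it has a unique involution. Higham~\cite{H} found row-complete squares of all composite orders. More recently, Ollis and Tripp~\cite{OT} determined the orders of sequenceable groups, and M\"uyesser and Pokrovskiy~\cite{MP} proved that all large non-abelian groups are sequenceable.

The squares produced by these methods are highly structured. They form a tiny part of the set of all Latin squares, which has size $((1+o(1))n/e^2)^{n^2}$ (see~\cite[Theorem 17.3]{LW}).

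\subsection{Balance at larger distances}
In the 1980s, Golomb and Taylor~\cite{GT} and Etzion, Golomb and Taylor~\cite{EGT} began the study of squares which are balanced at several distances simultaneously. A \emph{Tuscan-$k$ square} is an $n\times n$ array whose rows are permutations of $[n]$ such that, for all symbols $a,b$ and all $i\in[k]$, at most one row has $b$ exactly $i$ places to the right of $a$. If the array is also Latin, it is a \emph{Roman-$k$ square}. A Latin square is \emph{$k$-complete} if both it and its transpose are Roman-$k$ (see~\cite{EMMO}).

The basic problem is to decide for which orders these squares exist, and for $k\ge2$ little is known. If $n+1$ is prime, then the multiplication table modulo $n+1$ is Roman-$k$ for every $k$. The only other Roman-$k$ squares with $k\geq 2$ listed by Ollis~\cite[Theorem 2.2]{O} have $k=2$. Their orders are $21$, the even numbers up to $50$, and the numbers $2q$ where $q$ is a prime congruent to $7$ modulo $12$ or to $5$ modulo $24$. In particular, for each $k\ge2$ these orders form a set of density zero. By Gordon's theorem, group tables cannot cover all large orders.

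\subsection{Our main result}
We solve the existence problem for every $k$ and all large $n$, and we estimate the number of solutions. The argument is not restricted to rows. Given $\cD\subseteq\bZ^2\setminus\{0\}$, call a Latin square $L$ \emph{$\cD$-balanced} if the following holds for each $\bs\in\cD$: the ordered pairs $(L(c),L(c+\bs))$, with $c,c+\bs\in[n]^2$, are distinct, and each consists of two different symbols.

\begin{theorem}\label{main}
Let $\cD$ be a set of $d\ge1$ non-zero vectors in $\bZ^2$, no two of them opposite, whose coordinates have absolute value at most $(\ln n)^{1/11}$. Then the number of $\cD$-balanced Latin squares of order $n$ is
\[
\left((1+o(1))\frac{n}{e^{d+2}}\right)^{n^2},
\]
where the error term tends to zero as $n\to\infty$, uniformly in $\cD$.
\end{theorem}

Here $e^{d+2}=n^{o(1)}$, so such squares exist for all large $n$, with no divisibility condition. Horizontal and vertical displacements give the following.

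\begin{cor}\label{roman}
There is $n_0$ such that Tuscan-$k$, Roman-$k$ and $k$-complete squares of order $n$ exist whenever $n\ge n_0$ and $2\le k\le(\ln n)^{1/11}$. In this range there are
\begin{enumerate}
\item $((1+o(1))n/e^{k+2})^{n^2}$ Roman-$k$ squares of order $n$;
\item $((1+o(1))n/e^{2k+2})^{n^2}$ $k$-complete squares of order $n$.
\end{enumerate}
\end{cor}

\section{Sketch of the proof of Theorem~\ref{main}}

\subsection{Basic notation}
From now on $n$ is large, $\ell\coloneqq\lfloor(\ln n)^{1/11}\rfloor$, and $\cD$ is as in Theorem~\ref{main}. Distances between cells are measured in the maximum norm. Two cells are \emph{neighbours} if their difference lies in $\pm\cD\coloneqq\cD\cup(-\cD)$. The rows, columns and symbols form three disjoint copies of $[n]$, whose members we call \emph{points}. A \emph{line} is a row or a column. The first and last $\ell$ rows and columns are the \emph{frame lines}, and all other points, including all symbols, are \emph{interior}. A cell is interior if its row and column are.

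An \emph{array} assigns symbols to some of the cells. Let $\cK\coloneqq\{\row,\col\}\cup\pm\cD$ be the set of \emph{kinds}, and put $K\coloneqq|\cK|=2d+2$. The \emph{ports} of a cell $c$ are its row $x_{\row}$, its column $x_{\col}$, and the symbol $x_{\bs}$ in each filled neighbour $c+\bs$.

An \emph{element} is a triple $[\row;r,v]$, $[\col;j,v]$ or $[\bs;x,v]$, where $r$ is a row, $j$ is a column, $\bs\in\pm\cD$, and $x\ne v$ are symbols. Those of the third sort are \emph{pair elements}, and we identify $[\bs;x,v]$ with $[-\bs;v,x]$. The two points in an element are its \emph{ends}. A cell containing $v$ gives an \emph{occurrence} of $[\kappa;x_\kappa,v]$ for each of its ports $x_\kappa$, where two filled neighbours share a single occurrence. The \emph{support} of an occurrence consists of the one or two cells involved. An array is \emph{proper} if neighbours contain different symbols and no element occurs twice. Thus the $\cD$-balanced Latin squares are the proper arrays without empty cells.

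For $\kappa\in\{\row,\col\}\cup\cD$, we view the elements $[\kappa;x,v]$ as the edges $xv$ of a bipartite graph, the \emph{family} $\kappa$, which has a port side and a symbol side. A \emph{star} is the set of all edges of a family at one vertex. The \emph{maximum degree} of a set of elements is the largest size of its intersection with a star.

\subsection{Outline of the argument}
The plan comes from the work of Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} on tight Hamilton cycles, which builds on that of Cuckler and Kahn~\cite{CK}. They find a perfect fractional matching which is normal, meaning that its weights are all of the same order, and let it steer a self-avoiding random walk. Because the matching is perfect, the walk consumes the vertices evenly, which they verify with tracking functions. Because it is normal, no outcome is too likely, so there are many good outcomes. The walk is iterated until few vertices remain, and these are absorbed as in~\cite{RRS}.

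In our setting the resources to be consumed are the elements. In Section~\ref{sec:guide} we find transition probabilities for the symbol in a cell, given its earlier neighbours, under which every available element is used exactly once in expectation. This \emph{guide} is our normal perfect fractional matching. We obtain it by averaging local corrections, in the spirit of~\cite{BKLMO,GKLO}. In Section~\ref{sec:walk} we follow the guide while avoiding repeated elements. Weights are rescaled after each step so that they form martingales, a device familiar from colouring problems~\cite{J,BSVW}.

The absorber has to be built from scratch, and we do this first, in Section~\ref{sec:abs}. A reservoir moves the leftover elements into a sparse set $X$ which is fixed in advance. A second structure can then cover any subset of $X$ with the correct degrees. The idea of converting signed solutions into genuine ones is due to Keevash~\cite{K}, and that of one sparse absorber for all possible leftovers is central to the work of Delcourt and Postle~\cite{DP}. Networks of switchers were used in Latin squares by Bowtell and Montgomery~\cite{BM}.

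In Section~\ref{sec:proof} we combine these results, and prove the upper bound by the entropy method of Radhakrishnan~\cite{R} and Linial and Luria~\cite{LL}.

\section{Preliminaries}

\subsection{Notation}
We write $\tO(x)$ for a quantity of absolute value at most $(\ln n)^Cx$, where $C$ is an absolute constant. When this notation appears in a hypothesis, the constants in the conclusion may depend on those in the hypothesis. Put
\[
p\coloneqq\exp(-(\ln n)^{1/20}),\qquad \Delta\coloneqq\lceil pn\rceil,\qquad \theta\coloneqq\exp(-(\ln n)^{1/4}),\qquad \eta\coloneqq\theta^{1/2}.
\]
Since $K=O(\ell^2)$, $\frac2{11}+\frac1{20}<\frac14$ and $\frac8{11}+\frac14<1$, we have
\begin{equation}\label{eq:par}
\tO(p)=o(1),\qquad p^{-K}=\theta^{-o(1)},\qquad \theta^{-\ell^8}=n^{o(1)}.
\end{equation}

\subsection{Probabilistic tools}
We use the inequalities of Chernoff (see~\cite{JLR}), McDiarmid~\cite{M} and Freedman~\cite{F}, in that order below.

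\begin{lemma}\label{chernoff}
If $Z$ is a sum of independent indicators with mean $\mu$, then $\pr[Z\le\mu/2]\le e^{-\mu/8}$, and $\pr[Z\ge t]\le2^{-t}$ for $t\ge6\mu$.
\end{lemma}

\begin{lemma}\label{mcd}
Let $Z$ be a function of independent random variables, the $i$th of which affects $Z$ by at most $b_i$. Then $\pr[|Z-\ex Z|\ge\lambda]\le2\exp(-2\lambda^2/\sum_ib_i^2)$ for $\lambda>0$.
\end{lemma}

\begin{lemma}\label{freedman}
Let $(Z_t)$ be a martingale whose increments have absolute value at most $b$ and whose conditional variances always sum to at most $V$. Then, for $\lambda>0$,
\[
\pr\big[\max_t|Z_t-Z_0|\ge\lambda\big]\le2\exp\big(-\lambda^2/(2V+2b\lambda)\big).
\]
\end{lemma}

\subsection{Zero-sum weightings}
An edge weighting of a bipartite graph is \emph{zero-sum} if the weights at each vertex add up to zero. We need two ways of splitting such a weighting into small pieces.

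Consider a complete bipartite graph with sides of sizes $n_1$ and $n_2$. A quadruple $Q=(x,x',v,u)$, with $x,x'$ on the first side and $v,u$ on the second, has \emph{corners} $xv,xu,x'v,x'u$. It defines the zero-sum weighting $\chi_Q\coloneqq(\one_x-\one_{x'})\otimes(\one_v-\one_u)$.

\begin{prop}\label{rect}
Let $h$ be a zero-sum weighting supported on a set $F$ of edges. Suppose that some quadruples with all corners in $F$ are declared good, and that each edge of $F$ is a corner of at most $n_1n_2/2$ quadruples which are not good. Then $h=\sum_{Q\text{ good}}\lambda_Q\chi_Q$ with $|\lambda_Q|\le2\|h\|_\infty/(n_1n_2)$.
\end{prop}

\begin{proof}
As $h$ is zero-sum, $h=(n_1n_2)^{-1}\sum_Qh(xv)\chi_Q$, summed over all $Q=(x,x',v,u)$. Subtract the good terms from $h$. What remains is zero-sum, is supported on $F$, and has norm at most $\|h\|_\infty/2$. Now iterate and sum the geometric series.
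\end{proof}

The second decomposition is integral and sparse. For a cycle $C$ in a bipartite graph, fix a weighting $\chi_C$ which alternates between $1$ and $-1$ along $C$ and vanishes elsewhere.

\begin{lemma}\label{filling}
Let $X$ be a bipartite graph with at most $n$ vertices on each side and maximum degree $\tO(\Delta)$. There are a bipartite graph $G$ containing $X$ as an induced subgraph, with sides respected, a set $\cC$ of cycles in $G$, and a positive integer $M=\tO(1)$ such that:
\begin{enumerate}
\item $G$ has $\tO(n\Delta)$ vertices, those of $X$ have degree $\tO(\Delta)$, and the others have degree $\tO(1)$;
\item each cycle in $\cC$ has length $\tO(1)$, each edge lies in $\tO(1)$ of them, and two vertices of $X$ on the same cycle of $\cC$ are adjacent;
\item every zero-sum $z\colon E(X)\to\{0,\pm1\}$ equals $\sum_{C\in\cC}\lambda_C\chi_C$ for some integers with $|\lambda_C|\le M$.
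\end{enumerate}
\end{lemma}

\begin{proof}
If all edges are oriented from one side to the other, then zero-sum weightings are circulations. It suffices to prove the statement for circulations, without requiring $G$ to be bipartite. Indeed, we can then assign sides to the new vertices arbitrarily and subdivide each edge inside a side.

We first show that an integer circulation $y$ on a hypercube with $\|y\|_\infty\le N$, where $N\in\mathbb N$, is an integer combination of square faces with coefficients at most $2N$ in absolute value. Let $y_0,y_1$ be the restrictions of $y$ to two opposite facets, which we identify. Then $y_0+y_1$ is a circulation. By the integrality of flows, we can round the values of $(y_0+y_1)/2$ to obtain an integer circulation $y'$. Both $y'$ and $y''\coloneqq y_0+y_1-y'$ are bounded by $N$. For each edge $e$ of the facet, subtract from $y$ the square $e\times\{0,1\}$ with coefficient $(y_0-y')(e)$. The result equals $y'$ and $y''$ on the two facets, so it vanishes between them. Induction on the dimension finishes the argument, and no square is used twice.

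Now take a hypercube $Q$ with $\tO(n\Delta)$ vertices which contains disjoint subcubes $Q_x$, $x\in V(X)$, with $d_X(x)\le|Q_x|=\tO(\Delta)$. Form $G$ from $X$ and $Q$ by joining each $x$ to all of $Q_x$. Choose distinct vertices $q(x,e)\in Q_x$ for the edges $e$ of $X$ at $x$.

For $e=xv$, we connect $q(x,e)$ to $q(v,e)$ by the method of Valiant and Brebner~\cite{VB}. Pick a uniformly random vertex of $Q$ and walk to it from both ends, correcting coordinates in increasing order. An edge in direction $i$ can be used from $2^i$ starting vertices, each with probability $2^{-i}$. By Lemma~\ref{chernoff}, we may therefore choose connecting paths of length $O(\ln n)$ which use each edge of $Q$ only $O(\ln n)$ times. Close the path for $e$ to a cycle $C_e$ through $x$ and $v$. Let $\cC$ consist of the cycles $C_e$, the triangles $xqq'$ with $qq'\in E(Q_x)$, and the squares of $Q$. Then (i) and (ii) hold.

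Given $z$, subtract multiples of the $C_e$ to clear $E(X)$. The edges from $x$ to $Q_x$ now carry values in $\{0,\pm1\}$ with sum zero. Every $S\subseteq Q_x$ sends at least $\min\{|S|,|Q_x\setminus S|\}$ edges to $Q_x\setminus S$. By the max-flow min-cut theorem, these values are thus the net outflows of a flow in $Q_x$ with values in $\{0,\pm1\}$. Subtracting the corresponding triangles leaves an integer circulation on $Q$ of norm $O(\ln n)$, which we express in terms of squares as above.
\end{proof}

\section{Absorbing arrays}\label{sec:abs}
Let $P_0$ be a proper array whose frame lines are full. For $\bs\in\pm\cD$, let $b_{\bs}(v)$ be the number of cells $c$ containing $v$ for which $c+\bs\notin[n]^2$. All such cells lie in frame lines. We call $(P_0,B)$ a \emph{base} if
\begin{enumerate}[label=\upshape(B\arabic*)]
\item each symbol and each interior line accounts for $\tO(\Delta)$ filled cells of $P_0$;
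\item for each non-zero $\bt\in[-2\ell,2\ell]^2$, every ordered pair of symbols appears at most $10\ell$ times in $P_0$ at displacement $\bt$;
\item $B$ is a set of pair elements not occurring in $P_0$, and for all $\bs\in\pm\cD$ and all $v$, exactly $n-b_{\bs}(v)$ of the elements $[\bs;x,v]$ lie outside $B$.
\end{enumerate}
The set $B$ consists of the elements which the final square will omit. An element is \emph{free} if it neither occurs in $P_0$ nor lies in $B$. A star at an interior point contains $\tO(\Delta)$ elements which are not free. A proper array $P\supseteq P_0$ is \emph{almost complete} if it avoids $B$, and the free elements not occurring in $P$ have maximum degree at most $\eta n$.

\begin{lemma}[Absorbing Lemma]\label{absorb}
There is a base $(P_0,B)$ such that, for every almost complete array $P$, some $\cD$-balanced Latin square contains $P\setminus P_0$.
\end{lemma}

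\subsection{A template of perfect matchings}
A \emph{block} in a bipartite graph is a set with equally many vertices on the two sides.

\begin{lemma}\label{template}
Let $X$ be as in Lemma~\ref{filling}, and let $H_0$ be a spanning subgraph of $X$. We can add new vertices to the two sides, and find a set $I$ of edges, each with a new end, and a list of $\tO(n\Delta)$ blocks of size $\tO(1)$, such that:
\begin{enumerate}
\item each vertex of $X$ lies in $\tO(\Delta)$ blocks, and each new vertex lies in at least one and at most $\tO(1)$ blocks;
\item two vertices of $X$ in the same block are adjacent in $X$, and no new vertex has two $I$-neighbours in $V(X)$;
\item for every $H\subseteq X$ with the same degrees as $H_0$, the edges of $H\cup I$ can be partitioned into perfect matchings of the blocks, one for each entry of the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G$, $\cC$ and $M$ from Lemma~\ref{filling}. For each $C\in\cC$ and $e\in E(C)$, join the ends of $e$ by $2M$ paths of length three with new inner vertices; call these the $(e,C)$-paths. Put their edges into $I$. Let $F_C$ be the union of the $(e,C)$-paths over $e\in E(C)$. For $e\in E(G)$, let $F_e$ be their union over $C\ni e$, together with $e$ if $e\in E(X)$.

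Given $H$, write $\one_H-\one_{H_0}=\sum_C\lambda_C\chi_C$ as in Lemma~\ref{filling}. For each $(e,C)$, assign to $F_C$ the two outer edges of $M+\lambda_C\chi_C(e)$ of the $(e,C)$-paths, and the middle edges of the others. Assign the remaining edges of these paths to $F_e$, and assign $e$ to $F_e$ if $e\in E(H)$. The degrees in the assigned subgraphs do not depend on $H$. Indeed, inner vertices of paths have degree one, vertices of $C$ have degree $2M$ in the part assigned to $F_C$, and in the part assigned to $F_e$ each end of $e$ has degree
\[
\one_H(e)+\sum_{C\ni e}(M-\lambda_C\chi_C(e))=\one_{H_0}(e)+\sum_{C\ni e}M.
\]

Let $F$ be one of the graphs $F_C$ or $F_e$, let $t\coloneqq|V(F)|$, and let $F^0$ be the spanning subgraph assigned to $F$ when $H=H_0$. Add $t-1$ new copies of $F^0$, and $t$ new mirror copies with the sides exchanged. For each $y\in V(F)$, insert a $(t-d_{F^0}(y))$-regular bipartite graph between the $t$ copies of $y$, including $y$ itself, and its $t$ mirror copies. Put all the new edges into $I$.

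For every $H$, these edges extend the subgraph assigned to $F$ to a $t$-regular bipartite graph on a fixed block. By K\H{o}nig's theorem this graph splits into $t$ perfect matchings. So we enter the block $t$ times in the list. This gives (iii), and (i) and (ii) follow from Lemma~\ref{filling}(i)--(ii) and the construction.
\end{proof}

\subsection{Placing slots}
A \emph{blueprint} has \emph{port vertices}, each with a kind, and a disjoint set of \emph{symbol vertices}. It also has \emph{slots} and \emph{contacts}. A slot is a set of $K$ port vertices, one of each kind, and two slots share at most one vertex. A contact is a pair formed by a port vertex and a symbol vertex. The \emph{graph} of the blueprint consists of the contacts and all pairs inside slots.

A \emph{placement} maps the port vertices of kinds $\row$ and $\col$ to interior rows and columns respectively, and all other vertices to symbols. Two points are \emph{close} if they are the same symbol, or are parallel lines at distance at most $4\ell$. Two pairs of points are close if they can be matched up into close points. A placement is \emph{scattered} if the two ends of an edge never have close images, and no two edges have close images.

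Under a scattered placement each slot determines an interior cell, which we also call a slot. We fill its neighbours so that its ports are the prescribed ones, and call the slot together with its neighbours a \emph{cluster}. Different clusters are at distance more than $2\ell$. Each contact determines an element. Moreover,
\begin{equation}\label{eq:scatter}
\parbox{0.85\textwidth}{\emph{the resulting array, with its slots empty, is proper, and the contacts determine distinct elements which do not occur in it.}}
\end{equation}
To see this, note that each occurrence in the array comes from its own edge inside a slot. The image of that edge is the pair of ends of the element, up to moving a line by at most $\ell$.

\begin{lemma}\label{place}
Let $\Pi$ be a graph on the points with maximum degree $\tO(\Delta)$. Let $J$ be the graph of a blueprint in which an independent set of \emph{roots} has already been placed. Suppose that there are $\tO(n\Delta)$ other vertices, each of degree $\tO(1)$, that the roots at any one point have total degree $\tO(\Delta)$, and that no two roots with a common neighbour have close images. Then there is a scattered extension in which the image of $J$ has maximum degree $\tO(\Delta)$ and has no edge close to an edge of $\Pi$.
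\end{lemma}

\begin{proof}
Place the remaining $N$ vertices one at a time. For the next vertex $y$, we rule out the following points $z$:
\begin{itemize}
\item those which have received more than $10N/n$ non-roots;
\item those close to the image of a vertex which is adjacent to $y$ or shares a non-root neighbour with $y$;
\item those for which an edge from $y$ to a placed vertex would become close to an edge of $\Pi$ or to an earlier edge.
\end{itemize}
The first rule excludes at most $n/10$ points and keeps all degrees in the image $\tO(\Delta)$. The other two then exclude $\tO(\Delta)$ points, so a choice remains. By the second rule and the assumption on roots, no two of the images of $y$ and its placed neighbours are close. Hence no two of the new edges are close either.
\end{proof}

\subsection{Constructing the base}\label{sec:base}
There are three steps.

\smallskip\noindent\emph{Step 1: the reservoir.}
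A \emph{reservoir slot} has its own port vertices and its own symbol vertex, which is in contact with all of them. We regard the image of the symbol vertex as an additional coordinate $x_*$ of the slot. For each $\kappa\in\cK\cup\{*\}$ and each interior point $x$ of the appropriate type, take a set $\cS(\kappa,x)$ of $\Delta$ new reservoir slots in which the vertex indexed by $\kappa$ is a root placed at $x$. Apply Lemma~\ref{place} with $\Pi$ empty, and write $x_*$ into each slot. By~\eqref{eq:scatter} this gives a proper array $P_1$, and its elements have maximum degree $\tO(\Delta)$. Two slots of $\cS(\kappa,x)$ differ in every coordinate other than $\kappa$.

A reservoir slot is \emph{open for $v$} if the $K$ triples $[\kappa;x_\kappa,v]$, $\kappa\in\cK$, are elements not occurring in $P_1$. Call $(\kappa,x,v)$ \emph{exceptional} if fewer than $\Delta/2$ slots of $\cS(\kappa,x)$ are open for $v$. Each slot is open for all but $\tO(\Delta)$ symbols. Also, each point is a port of $\tO(\Delta)$ slots, so for each $v$ all but $\tO(\Delta^2)$ slots are open. It follows that there are $\tO(\Delta)$ exceptional triples with a given $(\kappa,x)$, and $\tO(\Delta)$ with a given $v$.

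Let $X_1$ be the set of elements given by the contacts of the reservoir. Among the elements with interior ends which do not occur in $P_1$, let $X_2$ contain each $[\kappa;x,v]$ for which $(\kappa,x,v)$ is exceptional, and let $X_3$ contain each one independently with probability $p$. We may fix $X_3$ so that
\begin{enumerate}[label=\upshape(R\arabic*)]
\item $X\coloneqq X_1\cup X_2\cup X_3$ has maximum degree $\tO(\Delta)$;
\item for every vector $(x_\kappa)_{\kappa\in\cK}$ of interior ports, at least $p^Kn/4$ symbols $v$ satisfy $[\kappa;x_\kappa,v]\in X_3$ for all $\kappa\in\cK$;
\item if $(\kappa,x,v)$ is not exceptional, then at least $p^K\Delta/4$ slots of $\cS(\kappa,x)$ satisfy $[\kappa';x_{\kappa'},v]\in X_3$ for all $\kappa'\in\cK\setminus\{\kappa\}$.
\end{enumerate}
Indeed, there are at least $n/2$ candidates in (R2) and $\Delta/2$ in (R3), and different candidates depend on disjoint sets of at most $K$ elements. By Lemma~\ref{chernoff}, each of the $n^{O(K)}$ conditions fails with probability at most $\exp(-n^{1-o(1)})$.

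\smallskip\noindent\emph{Step 2: the absorber.}
Put $H_0\coloneqq X_2\cup X_3$. For each family $\kappa$, apply Lemma~\ref{template} to the parts of $X$ and $H_0$ in that family, using disjoint vertex sets for different families. The vertices on the port side become port vertices of kind $\kappa$, and those on the other side become symbol vertices. The vertices of $X$ are the roots, and the added edges are contacts.

Consider an entry of the list of blocks, with port vertices $y_1,\dots,y_m$. Choose a prime $q=\tO(1)$ with $q\ge\max\{m,K\}$, and number the kinds $0,\dots,K-1$, starting with $\kappa$. Introduce a \emph{private} port vertex $(h,z)$ of kind $h$ for each $z\in\bZ_q$ with $(h,z)\ne(0,0)$. Put each private vertex in contact with every symbol vertex of the block. For $z\in\bZ_q$ and $i\in[m]$, add the slot
\[
S_{z,i}\coloneqq\{(h,z+hi):0\le h<K\},
\]
in which $(0,0)$ is read as $y_i$. Any two of these slots share at most one vertex. Given a perfect matching $\{y_iv_i:i\in[m]\}$ of the block, we write $v_i$ into $S_{z,i}$ for all $z$. This uses each edge of the matching once and each contact of a private vertex once, and uses no other pair of a port and a symbol.

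A vertex adjacent to two roots is private, by Lemma~\ref{template}(ii). The two roots then lie in one block, so they are the ends of an element and are not close. Together with Lemma~\ref{template}(i), this shows that Lemma~\ref{place} applies. We let $\Pi$ consist of the image of the graph of the reservoir and the pairs of ends of the elements of $X$. Then the two placements together are scattered, and no edge of the second blueprint gives rise to an element of $X$.

Call the new slots \emph{absorber slots}, and let $I$ now denote the set of elements given by all the new contacts. Lemma~\ref{template}(iii) shows that
\begin{equation}\label{eq:absorber}
\parbox{0.85\textwidth}{\emph{if $H\subseteq X$ meets every star in as many elements as $H_0$ does, then the absorber slots can be filled so that the resulting new occurrences are the elements of $H\cup I$, once each.}}
\end{equation}
Fill them in this way for $H=H_0$. By~\eqref{eq:scatter} the array is proper. It contains all elements of $X\cup I$, and each line and symbol accounts for $\tO(\Delta)$ of its filled cells.

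\smallskip\noindent\emph{Step 3: the frame.}
We complete the $4\ell$ frame lines in turn, by an exchange argument like that of Sauer and Spencer~\cite{SS}. At each stage, every symbol and every incomplete line accounts for $\tO(\Delta)$ filled cells. Suppose that the next line is a row. Call a missing symbol \emph{allowed} in an empty cell of this row if adding it alone keeps the array proper. Each cell forbids $\tO(\Delta)$ missing symbols. Each missing symbol is forbidden in $\tO(\Delta)$ cells, since for each $\bs$ the ports $x_{\bs}$ along the row are distinct. By Hall's theorem we can complete the row with allowed symbols. Do so with as few pairs of occurrences of the same element as possible. No symbol is repeated in a line or in two neighbouring cells.

Suppose that an element occurs twice. Then one of its occurrences involves a newly filled cell $c$, say with symbol $u$. For all but $\tO(\Delta)$ newly filled cells $c'$, the following holds, where $v$ is the symbol in $c'$: the cells $c,c'$ are not neighbours, and the triples which $v$ would form at $c$ and $u$ would form at $c'$, other than those of kind $\row$, are elements not currently in use. These elements are distinct, since $u$ is not a port of $c$. Exchanging $u$ and $v$ now contradicts our choice. So the array stays proper. Let $P_0$ be the array obtained when all frame lines are full.

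Clearly (B1) holds. In (B2), at most $8\ell$ appearances meet a frame line, and each of the others lies in a cluster. At most one of those involves a slot, as $P_0$ is proper, and at most one does not, as the placement is scattered.

For (B3), fix $\bs=(s_1,s_2)\in\cD$. We need a subgraph of the unused part of the family $\bs$ with degrees $g(v)=b_{\bs}(v)-1$ on the symbol side and $g(x)=b_{-\bs}(x)-1$ on the port side. We have $0\le g\le2\ell$. On each side, $g$ sums to $F\coloneqq(|s_1|+|s_2|-1)n-|s_1s_2|$, which is zero or at least $n/2$. By the max-flow min-cut theorem, it suffices that $e(S,S')\ge g(S)+g(S')-F$ for all sets $S,S'$ on opposite sides. If the right-hand side is positive, then we may assume $g(S')>n/4$. Thus $|S'|\ge n/(8\ell)$, and $e(S,S')\ge2\ell|S|\ge g(S)$, which is enough. The union of these subgraphs is the required set $B$.

\subsection{Completing an almost complete array}

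\begin{proof}[Proof of Lemma~\ref{absorb}]
Take the base from Section~\ref{sec:base}, and let $P$ be almost complete. Each line of $P$ has at most $\eta n$ empty cells, and each symbol occurs at least $n-\eta n$ times. By (B3), each symbol is a port of at most $2d\eta n$ empty cells.

Erase the absorber slots, which releases $H_0\cup I$. We make a sequence of \emph{moves}, each of which fills an empty cell of $P$ or overwrites a reservoir slot for the first time. The \emph{load} of a point is the number of moves so far in which it was a port of the cell, the symbol written or the symbol erased. The number of used elements of $X_3$ at a point is at most $K$ times its load.

First fill the empty cells of $P$, using only unused elements of $X_3$. While all loads are at most $\eta^{1/2}n$, (R2) and~\eqref{eq:par} leave at least $p^Kn/8$ suitable symbols. Choose one which has been written least often. Then no symbol is written more than $8\eta n/p^K+1$ times, so all loads remain $\tO(\eta n/p^K)\le\eta^{1/2}n$.

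The remaining moves serve \emph{requests}, which are non-exceptional triples $(\kappa,x,v)$. To serve one, we write $v$ into an untouched slot as in (R3) whose required elements of $X_3$ are unused. This releases only elements of $X_1$. Suppose that all loads are at most $2\eta^{1/4}n$, and that $Z$ is a set of $\tO(\eta^{1/4}n)$ points. Then we can choose the slot so that its coordinates other than $\kappa$ avoid $Z$. Indeed, the number of touched slots in $\cS(\kappa,x)$ is at most the load of $x$. Each point of $Z$ and each used element of $X_3$ at $v$ excludes at most $K$ further slots. In total we lose $\tO(\eta^{1/4}n)<p^K\Delta/4$ slots.

Next, serve $(\kappa,x,v)$ once for each unused element $[\kappa;x,v]\notin X\cup I\cup B$. These triples are not exceptional, by the definition of $X_2$, and each point is an end of $\tO(\eta n)$ such elements. At each move, let $Z$ be the set of points of load greater than $\eta^{1/2}n$. The total load is $\tO(\eta n^2)$, so $|Z|=\tO(\eta^{1/2}n)$, and all loads stay below $2\eta^{1/2}n$.

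Now count the occurrences of each symbol, including those erased from the absorber slots. These counts have average $n$ and differ from $n$ by at most $3\eta^{1/2}n$. Pair each unit of surplus, at $u$ say, with a unit of deficit, at $v$ say. For each pair in turn, serve $(*,u,z)$ and $(*,z,v)$, where $z\notin Z$ is such that neither triple is exceptional. Here $Z$ is the set of points of load greater than $\eta^{1/4}n$. The total load is $\tO(\eta^{1/2}n^2)$, so $|Z|=\tO(\eta^{1/4}n)$, and all loads stay below $2\eta^{1/4}n$. Afterwards every count equals $n$.

We now have a proper array in which only the absorber slots are empty. Its unused elements form a set $B\cup I\cup H$ with $H\subseteq X$. Temporarily restore the erased symbols. In the resulting full array, the number of occurrences of an element is given by $1-\one_B-\one_H+\one_{H_0}$. Each symbol appears $n$ times, and the frame is that of $P_0$. So by (B3), the number of occurrences in each star equals the number of its elements outside $B$. Hence $H$ and $H_0$ meet each star equally often, and~\eqref{eq:absorber} completes the square. No entry of $P\setminus P_0$ has been changed.
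\end{proof}

\section{Normal perfect guides}\label{sec:guide}
In this section and the next, we fix a base $(P_0,B)$ and let $E$ be its set of empty cells.

Put $\tau\coloneqq1/(100\ell K^2)$. There is a set $T\subseteq E$, containing no two neighbours, with the following property: for any interior rows $r,r'$ with $|r-r'|>2\ell$, at least $\tau n$ columns $j$ satisfy $(r,j),(r',j)\in T$, and similarly with rows and columns exchanged. To find $T$, mark each cell with probability $1/K$, and keep the marked cells of $E$ with no marked neighbour. Each cell of $E$ is kept with probability at least $1/(3K)$. For given $r,r'$, apply Lemma~\ref{chernoff} to at least $n/(4\ell)$ columns which are more than $2\ell$ apart and meet both rows in $E$. Note that $|T|\ge\tau n^2/2$.

Partition $E\setminus T$ into $(\ell+1)^2$ \emph{classes} by the residues of the coordinates modulo $\ell+1$. Order them, and add $T$ as the last class. The \emph{parents} of $c\in E$ are its neighbours in earlier classes. Let $A(c)$ be the smallest set which contains $c$ and is closed under taking parents. It lies within distance $R\coloneqq\ell(\ell+1)^2$ of $c$, so $|A(c)|=O(\ell^6)$.

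Suppose that $\alpha$ assigns symbols to $c$ and its parents, and possibly to other cells. Let $e_c(\alpha)$ be the set of triples $[\kappa;x_\kappa,\alpha(c)]$ given by the row and column of $c$, its parents, and its neighbours in $P_0$. We say that $c$ \emph{uses} these triples. Their number $k_c$ depends only on $c$, and
\begin{equation}\label{eq:kc}
\sum_{c\in E}k_c\le(d+2)n^2.
\end{equation}
Given the symbols of the parents, a symbol is \emph{admissible} at $c$ if the triples it would use are free elements. All but $\tO(\Delta)$ symbols are admissible, and different admissible symbols use disjoint sets of elements.

A \emph{guide} $\nu$ specifies, for each $c\in E$ and each assignment $\beta$ to its parents, a probability distribution $\nu_c(\cdot\mid\beta)$ on the admissible symbols. Filling $E$ class by class according to these distributions gives a random array $Y$, in which elements may be repeated. The guide is \emph{normal} if $\nu_c(v\mid\beta)=(1+\tO(p))/n$ for all admissible $v$. It is \emph{perfect} if the expected number of cells using $f$ is one for every free element $f$.

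\begin{lemma}\label{guide}
There is a normal perfect guide.
\end{lemma}

\begin{proof}
Call an assignment $\alpha$ to a set $U\subseteq E$ \emph{consistent} if all new triples formed in $P_0\cup\alpha$ are free elements. For any normal guide, any $U$ with $|U|\le K$ and any consistent $\alpha$,
\begin{equation}\label{eq:local}
\pr[Y|_U=\alpha]=(1+\tO(p))n^{-|U|}.
\end{equation}
Indeed, reveal the cells in order. Each of the $\tO(1)$ parents outside $U$ makes a prescribed symbol inadmissible with conditional probability $\tO(p)$, and an admissible prescribed symbol is chosen with conditional probability $(1+\tO(p))/n$.

If $[\row;r,v]$ is free, then $v$ is consistent at all but $\tO(\Delta)$ cells of row $r$. Here we use (B1) and the fact that no line of $P_0$ repeats a symbol. The same holds for columns. A free pair element has $(1+\tO(p))n^2$ consistent positions inside $E$, and $\tO(\Delta)$ possible positions with one cell in $P_0$. Define the \emph{defect} $h(f)$ of a free element to be one minus its expected number of uses, and set $h\coloneqq0$ elsewhere. By~\eqref{eq:local}, every normal guide has $h=\tO(p)$.

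Let $\sigma(v)$ be $n$ minus the expected number of cells containing $v$ in $P_0\cup Y$. Then $\sum_v\sigma(v)=0$. The defects sum to zero over a star at a line, and by (B3) they sum to $\sigma(v)$ over any star at the symbol $v$. In particular, $\sigma(v)=\tO(\Delta)$.

Start with the uniform distributions on admissible symbols. We change only the distributions at cells of $T$, so the law of $Y|_{E\setminus T}$ stays fixed. Let $u$ and $v$ be consistent at $c\in T$. The event $\mathcal A$ that both are admissible has probability at least $1/2$. To \emph{shift} an amount $\lambda\in\mathbb R$ from $u$ to $v$ at $c$, we transfer $\lambda/\pr[\mathcal A]$ from $\nu_c(u\mid\beta)$ to $\nu_c(v\mid\beta)$ for each $\beta$ in $\mathcal A$. This transfers $\lambda$ from $\pr[Y(c)=u]$ to $\pr[Y(c)=v]$.

\smallskip\noindent\emph{Symbols.}
For each unordered pair $\{u,v\}$, shift a total of $(\sigma(v)-\sigma(u))/n$ from $u$ to $v$. Divide it evenly among the at least $|T|/2$ cells of $T$ at which both symbols are consistent. Each transition probability changes by $\tO(p/n)$. Now $\sigma=0$, so $h$ is zero-sum on every family.

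\smallskip\noindent\emph{Lines.}
Apply Proposition~\ref{rect} to the defects of the row family, restricted to interior rows. Declare $(r,r',v,u)$ good if its corners are free, $u\ne v$ and $|r-r'|>2\ell$. A free element is a corner of $\tO(\Delta n)$ other quadruples, so we obtain coefficients $\lambda_Q=\tO(p/n^2)$. For each good $Q$ there are at least $\tau n/2$ columns $j$ such that $(r,j),(r',j)\in T$ and both $u$ and $v$ are consistent at both cells. Divide $\lambda_Q$ evenly among them. Shift each share from $u$ to $v$ at $(r,j)$, and from $v$ to $u$ at $(r',j)$.

This removes the row defects, and changes neither $\sigma$ nor the column defects. Each transition probability is affected by $O(n^2)$ quadruples, so it changes by $\tO(p/n)$. Remove the column defects in the same way.

\smallskip\noindent\emph{Pairs.}
For $\bs\in\cD$, apply Proposition~\ref{rect} to the family $\bs$. Declare $(x,x',v,u)$ good if its corners are free, $x\ne x'$ and $u\ne v$. Again $\lambda_Q=\tO(p/n^2)$. Given a good $Q$, choose $c\in T$ at distance more than $2\ell$ from all filled cells of $P_0$, and an assignment $\beta$ to its neighbours other than $c+\bs$. We require all four extensions, by $x$ or $x'$ at $c+\bs$ and by $v$ or $u$ at $c$, to be consistent. This excludes $\tO(pn^2)$ cells, and then $\tO(\Delta)$ values for each successive symbol of $\beta$. So there are at least $|T|n^{2d-1}/2$ choices.

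Divide $\lambda_Q$ evenly among these choices. In the joint law of $c$ and its parents, add each share to the probabilities of $(\beta,x,v)$ and $(\beta,x',u)$, and subtract it from those of $(\beta,x,u)$ and $(\beta,x',v)$. The law of the parents is preserved, so this amounts to a change of $\nu_c$. The expected uses change by $\lambda_Q\chi_Q$ in the family $\bs$, and all other contributions cancel. Over all $\bs$ and $Q$, each joint probability changes by $\tO(pn^{-2d-1})$. By~\eqref{eq:local}, each transition probability changes by $\tO(p/n)$.

The guide is still normal, and all defects vanish.
\end{proof}

\section{Counting almost complete arrays}\label{sec:walk}
We now turn the guide into a self-avoiding process, and deduce the following count.

\begin{lemma}\label{count}
There are at least $((1-o(1))n/e^{d+2})^{n^2}$ almost complete arrays.
\end{lemma}

We fill $E$ in rounds. Lemma~\ref{walk} describes a single round, and Lemma~\ref{split} shares out the elements among the rounds.

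\subsection{Random walk analysis}
Consider a set $W\subseteq E$ and a finite set of \emph{options}. An option $o$ consists of a cell $c\in W$ and a set $e(o)$ of $k_c$ elements. Given non-negative weights $w(o)$, write $w(x)$ for the total weight of the options involving a cell or element $x$, and $w(x,y)$ for that of the options involving both $x$ and $y$.

\begin{lemma}[Iteration Lemma]\label{walk}
Suppose that $w(x)\le1-\theta$ and $w(x,y)\le n^{-1/5}$ for all distinct $x,y$. Suppose also that we are given at most $n^5$ functions $\phi$ from the options to $[0,n^{-2/3}]$, each with $\sum_o\phi(o)w(o)\le2$. There is a random procedure which fails with probability at most $1/n$, and otherwise returns a set $M$ of options, no two sharing a cell or an element, such that:
\begin{enumerate}
\item $\big|\sum_{o\in M}\phi(o)-\sum_o\phi(o)w(o)\big|\le n^{-1/4}$ for each $\phi$;
\item any given set $M$ is returned with probability at most
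\[
\exp\Big((1+n^{-1/7})\sum_{c\in W}k_c\Big)\prod_{o\in M}w(o).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We walk through the cells $c_1,c_2,\dots$ of $W$, starting with $w_0\coloneqq w$. At step $t$ we choose at most one option of $c_t$, taking $o$ with probability $w_{t-1}(o)$. From then on, the weight of an option of $c_t$ is the indicator that it was chosen. An option $o$ of a later cell is \emph{hit} if it shares an element with the chosen option. Let $q_t(o)$ be the probability of this, given the past. Set $w_t(o)\coloneqq0$ if $o$ is hit, and $w_t(o)\coloneqq w_{t-1}(o)/(1-q_t(o))$ otherwise. Each $w_t(o)$ is a martingale, and no element is used twice.

For an element $f$, let $a_t(f)$ be the probability, given the past, that $f$ is used at step $t$. Let $u_t(f)$ be the total $w_t$-weight of the options containing $f$ at cells after $c_t$. Put
\[
s_t(f)\coloneqq\prod_{i\le t}(1-a_i(f)),\qquad Z_t(f)\coloneqq1-s_t(f)+s_t(f)u_t(f),
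\]
provided $f$ is unused after step $t$. Otherwise put $Z_t(f)\coloneqq Z_{t-1}(f)$. Thus $Z_0(f)=w(f)$. We stop and declare failure as soon as one of the following is violated:
\begin{enumerate}[label=\upshape(\alph*)]
\item $w_t(c)\le1$ for each unvisited cell $c$;
\item $Z_t(f)\le1-\theta/2$ for each $f$;
\item $|\sum_o\phi(o)(w_t(o)-w(o))|\le n^{-1/4}$ for each $\phi$.
\end{enumerate}
Condition (a) makes the next choice well defined, and (c) gives (i).

Put $\Lambda\coloneqq(2/\theta)^{2K}=n^{o(1)}$. We claim that if the walk has not failed by time $t$, then each option $o$ of an unvisited cell with $w_t(o)>0$ satisfies
\begin{equation}\label{eq:growth}
\sum_{i\le t}q_i(o)\le K\ln(2/\theta)\qquad\text{and}\qquad w_t(o)\le\Lambda w(o).
\end{equation}
If this holds at earlier times, then $a_i(f)\le\Lambda n^{-1/5}$ for $i\le t$, and so $q_i(o)\le\sum_{f\in e(o)}a_i(f)\le n^{-1/6}$. Each $f\in e(o)$ is unused, so (b) gives $s_t(f)\ge\theta/2$, whence $\sum_{i\le t}a_i(f)\le\ln(2/\theta)$. This proves~\eqref{eq:growth} by induction.

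Write $\ex_t$ for expectation given the first $t-1$ steps. For an option $o$ of a cell after $c_t$, let $\zeta_t(o)$ be $w_{t-1}(o)/(1-q_t(o))$ if $o$ is hit at step $t$, and zero otherwise. Then $w_t(o)-w_{t-1}(o)=\ex_t\zeta_t(o)-\zeta_t(o)$. Until the walk stops, \eqref{eq:growth} gives
\begin{equation}\label{eq:loss}
0\le\zeta_t(o)\le2\Lambda w(o)\qquad\text{and}\qquad\sum_t\ex_t\zeta_t(o)\le n^{o(1)}w(o).
\end{equation}
We shall use that a random variable $\xi\in[0,b]$ has variance at most $b\,\ex\xi$.

In (a), the increment is $\ex_t\xi-\xi$, where $\xi$ is the sum of $\zeta_t(o)$ over the options of $c$. At most $K$ elements are used in one step, so $\xi\le2K\Lambda n^{-1/5}$. By~\eqref{eq:loss}, Lemma~\ref{freedman} applies with $b,V\le n^{-1/5+o(1)}$.

In (b), suppose that $f$ is unused before step $t$, and let $\mathcal U$ be the event that it stays unused. We omit $f$ from the notation. Since $u_t=0$ outside $\mathcal U$ and $\ex_tu_t=u_{t-1}-a_t$, on $\mathcal U$ we have
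\[
Z_t-Z_{t-1}=s_t\big(u_t-\ex_t[u_t\mid\mathcal U]\big)=s_t\big(\ex_t[\xi\mid\mathcal U]-\xi\big),
\]
where $\xi$ is the sum of $\zeta_t(o)$ over the later options containing $f$. Outside $\mathcal U$ the increment is zero, so $Z_t$ is a martingale. On $\mathcal U$, these options can be hit only through other elements, so $\xi\le2K\Lambda n^{-1/5}$. Thus we may again take $b,V\le n^{-1/5+o(1)}$.

In (c), the increment is $(\ex_t\xi-\xi)+(\xi'-\ex_t\xi')$. Here $\xi\coloneqq\sum_o\phi(o)\zeta_t(o)$, summed over later options, and $\xi'$ is the value of $\phi$ at the chosen option, or zero if there is none. Both are at most $2K\Lambda n^{-2/3}$, and by~\eqref{eq:growth} and~\eqref{eq:loss} their conditional means sum to at most $n^{o(1)}$. So we may take $b,V\le n^{-2/3+o(1)}$.

Apply Lemma~\ref{freedman} to the stopped martingales, with $\lambda=\theta/2$ in (a) and (b) and $\lambda=n^{-1/4}$ in (c). Each condition is violated with probability at most $\exp(-n^{1/7})$, and a union bound gives the required failure probability.

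Finally, a returned set $M$ determines the whole walk. Its probability is at most the product of the weights which its options have when chosen. For $o\in M$ this weight is at most
\[
w(o)\exp\Big((1+n^{-1/7})\sum_{f\in e(o)}\sum_ta_t(f)\Big).
\]
The sets $e(o)$, $o\in M$, are disjoint, and $\sum_fa_t(f)\le k_{c_t}$. This proves (ii).
\end{proof}

\subsection{Tracking functions}
Fix a normal perfect guide $\nu$, with random array $Y$. We first bound the correlation between two elements.

\begin{prop}\label{codeg}
Let $f\ne g$ be free elements. The expected number of pairs $(c,c')$ with $c'\in A(c)$ such that $c$ uses $f$ and $c'$ uses $g$ in $Y$ is $\tO(1/n)$.
\end{prop}

\begin{proof}
There are $\tO(1)$ ways to fix the relative position of the two supports and to specify which of their cells lie in $E$. Suppose that $s\ge1$ cells do. The elements prescribe the symbols in these cells, so each translate has probability at most $(2/n)^s$. It suffices to show that $\tO(n^{s-1})$ translates are possible. This is trivial for $s\ge3$.

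If $s=2$, then $f$ and $g$ cannot be pair elements with the same support. So we have prescribed a line, or the symbol in a cell of $P_0$, and at most $n$ translates remain. If $s=1$, then we have prescribed two ports of the empty cell with respect to $P_0$. If one of them is a line, this determines the cell, since $P_0$ is proper. Otherwise (B2) leaves at most $10\ell$ possibilities.
\end{proof}

Subdivide each class by the residues of the coordinates modulo $2R+1$, keeping the order of the classes. This gives \emph{rounds} $W_1,\dots,W_m$ with $m=\tO(1)$, and each $A(c)$ has at most one cell in each round. Let $\mu_i(f)$ be the expected number of cells of $W_i$ using $f$ in $Y$, so that $\sum_i\mu_i(f)=1$ for every free $f$. Allocate each free element $f$ independently to a round $\rho(f)$, where
\[
\pr[\rho(f)=i]=\pi_i(f)\coloneqq(1-\theta)\mu_i(f)+\theta/m.
\]
Write $\nu_c(\alpha)$ for the probability which the guide gives to $\alpha(c)$ when the parents of $c$ are filled according to $\alpha$. For $c\in W_i$, define
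\[
\nu'_c(\alpha)\coloneqq(1-3\theta)\nu_c(\alpha)\prod_{f\in e_c(\alpha)}\frac{\one[\rho(f)=i]}{\pi_i(f)}
\]
if $\alpha(c)$ is admissible, and $\nu'_c(\alpha)\coloneqq0$ otherwise.

A \emph{configuration} is a pair $(c,\alpha)$, where $c\in E$ and $\alpha$ assigns an admissible symbol to each cell of $A(c)$. Put $\nu(\alpha)\coloneqq\prod_{c'\in A(c)}\nu_{c'}(\alpha)=\pr[Y|_{A(c)}=\alpha]$, and define $\nu'(\alpha)$ by the analogous product. A configuration uses $O(\ell^8)$ elements, so by~\eqref{eq:par},
\begin{equation}\label{eq:crude}
\nu'(\alpha)\le n^{o(1)}\nu(\alpha)\qquad\text{and}\qquad\nu'_c(\alpha)\le n^{-1+o(1)}.
\end{equation}
For distinct free elements $f,g$, and for the set $S$ of free elements in a star, we have the \emph{tracking functions}
\[
\Phi_f(c,\alpha)\coloneqq\one[f\in e_c(\alpha)],\qquad\Phi_{f,g}\coloneqq\Phi_f\Phi_g,\qquad\Phi_S\coloneqq\frac1n\sum_{f\in S}\Phi_f.
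\]
The initial value of a tracking function $\Phi$ is $\Phi^{(0)}\coloneqq\sum_{(c,\alpha)}\Phi(c,\alpha)\nu'(\alpha)$.

\begin{lemma}\label{split}
With probability $1-o(1)$, the following hold for all $c$, $f$, $g$ and $S$:
\begin{enumerate}
\item for any symbols in the parents of $c$, the sum of $\nu'_c(\alpha)$ over $\alpha(c)$ is at most $1-\theta$;
\item $\Phi_f^{(0)}\le1-2\theta+n^{-1/4}$ and $\Phi_{f,g}^{(0)}\le n^{-1+o(1)}$;
\item $|S|/n-\tO(\theta)\le\Phi_S^{(0)}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) has mean $1-3\theta$, and its terms are independent and at most $n^{-1+o(1)}$. So (i) follows from Lemma~\ref{mcd} and a union bound over at most $n^K$ cases. The bound on $\Phi_{f,g}^{(0)}$ always holds, by~\eqref{eq:crude} and Proposition~\ref{codeg}.

Call a configuration \emph{clean} if no two of its cells use the same element. In this case $\ex\nu'(\alpha)=(1-3\theta)^{|A(c)|}\nu(\alpha)$. Otherwise $\nu'(\alpha)=0$, since its cells lie in different rounds. It follows that
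\[
\ex[\Phi_f^{(0)}\mid\rho(f)=i]\le(1-3\theta)\mu_i(f)/\pi_i(f)\le1-2\theta.
\]

Next, $\sum\Phi_S(c,\alpha)\nu(\alpha)=|S|/n$, as $\nu$ is perfect. We claim that unclean configurations contribute $\tO(1/n)$ to this sum. In such a configuration, a cell of $A(c)$ has the same symbol as another cell within distance $R+\ell$ of $c$. For fixed $c$, such a repetition has probability $\tO(1/n)$. As $\Phi_S\le K/n$, this proves the claim if $S$ is centred at a line, when only $n$ cells $c$ are relevant. If $S$ is centred at a symbol $v$, it deals with the $\tO(n)$ cells $c$ within distance $R+\ell$ of an entry $v$ of $P_0$. For every other $c$, we need both a repetition and an entry $v$ of $Y$ at $c$ or a parent of $c$. This has probability $\tO(n^{-2})$, and the claim follows. Hence $\ex\Phi_S^{(0)}\ge|S|/n-\tO(\theta)$.

For $\Phi\in\{\Phi_f,\Phi_S\}$, let $\iota(g)$ be the sum of $\Phi(c,\alpha)\nu(\alpha)$ over the configurations in which some cell uses $g$. By~\eqref{eq:crude}, the variable $\rho(g)$ affects $\Phi^{(0)}$ by at most $n^{o(1)}\iota(g)$. We have $\sum_g\iota(g)=\tO(1)$. We also have $\iota(g)=\tO(1/n)$: for $\Phi_f$ and $g\ne f$ this is Proposition~\ref{codeg}, and for $\Phi_S$ it holds because $\Phi_S\le K/n$ and $\nu$ is perfect. Apply Lemma~\ref{mcd}, conditioning on $\rho(f)$ in the first case. A deviation of $n^{-1/4}$ has probability at most $\exp(-n^{1/3})$. This gives (ii) and the lower bound in (iii). The upper bound in (iii) follows from (ii).
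\end{proof}

\subsection{Iterating the walk}

\begin{proof}[Proof of Lemma~\ref{count}]
Choose $\rho$, and declare failure unless it satisfies the conclusions of Lemma~\ref{split}. We construct arrays $P_0=P^0\subseteq P^1\subseteq\dots\subseteq P^m$. In round $i$, there is an option for each cell $c\in W_i$ whose parents are all filled in $P^{i-1}$, and each admissible symbol at $c$. Its elements are those it would use, and its weight is given by $\nu'_c$. We obtain $P^i$ by adding the options returned by Lemma~\ref{walk}. Different rounds use different elements, so each $P^i$ is proper and avoids $B$.

Put $\omega_i(c',\alpha)\coloneqq\one[P^i(c')=\alpha(c')]$ if $c'$ lies in one of the first $i$ rounds, and $\omega_i(c',\alpha)\coloneqq\nu'_{c'}(\alpha)$ otherwise. Let
\[
\Phi^{(i)}\coloneqq\sum_{(c,\alpha)}\Phi(c,\alpha)\prod_{c'\in A(c)}\omega_i(c',\alpha).
\]
We maintain that
\begin{equation}\label{eq:track}
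|\Phi^{(i)}-\Phi^{(0)}|\le in^{-1/4}
\end{equation}
for all $\Phi_S$, and for all $\Phi_f$ and $\Phi_{f,g}$ with $\rho(f)>i$.

Suppose that this holds after round $i-1$. In round $i$, an element $f$ has weight zero unless $\rho(f)=i$, in which case $w(f)=\Phi_f^{(i-1)}$ and $w(f,g)=\Phi_{f,g}^{(i-1)}$. Also $w(c,f)\le n^{-1+o(1)}$, by~\eqref{eq:crude}. By Lemma~\ref{split}, the weights satisfy the hypotheses of Lemma~\ref{walk}.

Let $\Phi$ be a function for which we need~\eqref{eq:track}. For the option $o$ which puts $v$ into $c'$, define
\[
\phi(o)\coloneqq\sum_{\substack{(c,\alpha):\ c'\in A(c)\\ \alpha(c')=v}}\Phi(c,\alpha)\prod_{c''\in A(c)\setminus\{c'\}}\omega_{i-1}(c'',\alpha).
\]
Each configuration has at most one cell in $W_i$. Therefore
\[
\Phi^{(i)}-\Phi^{(i-1)}=\sum_{o\in M}\phi(o)-\sum_o\phi(o)w(o),\qquad \sum_o\phi(o)w(o)\le\Phi^{(i-1)}\le2.
\]
There are $\tO(1)$ cells $c$ with $c'\in A(c)$. For each of them, the products in the definition of $\phi(o)$ sum to at most one, as we see by summing over the later cells in reverse order and using Lemma~\ref{split}(i). So $\phi(o)=\tO(1/n)$ if $\Phi=\Phi_S$. For $\Phi_f$ and $\Phi_{f,g}$, only cells $c$ in round $\rho(f)>i$ contribute. Given the rest of $\alpha$, at most one value of $\alpha(c)$ uses $f$, so~\eqref{eq:crude} gives $\phi(o)\le n^{-1+o(1)}$. There are $\tO(n^4)$ functions in all. Thus Lemma~\ref{walk}(i) yields~\eqref{eq:track}.

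With probability $1-o(1)$ there is no failure. Then $n\Phi_S^{(m)}$ is the number of elements of $S$ occurring in $P^m$. By~\eqref{eq:track} and Lemma~\ref{split}(iii), only $\tO(\theta n)\le\eta n$ are missing, so $P^m$ is almost complete.

Now fix an almost complete array $P$, and let $E_P$ be the set of cells of $E$ which it fills. By Lemma~\ref{walk}(ii) and~\eqref{eq:kc}, we obtain $P$ without failure with probability at most
\[
e^{(d+2+o(1))n^2}\,\ex_\rho\prod_{c\in E_P}\nu'_c(P)\le e^{(d+2+o(1))n^2}\prod_{c\in E_P}\nu_c(P)\le\left((1+o(1))\frac{e^{d+2}}n\right)^{n^2}.
\]
The first inequality holds because the sets $e_c(P)$ are disjoint. The second uses normality, $|E_P|\ge(1-\tO(p))n^2$ and $n^{\tO(p)}=1+o(1)$. Dividing the probability of success by this bound proves the lemma.
\end{proof}

\section{Counting balanced Latin squares}\label{sec:proof}
It remains to prove the upper bound and to assemble the pieces.

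\begin{lemma}\label{upper}
There are at most $((1+o(1))n/e^{d+2})^{n^2}$ $\cD$-balanced Latin squares of order $n$.
\end{lemma}

\begin{proof}
Given such a square, call an ordered pair of symbols \emph{$\bt$-popular} if its symbols are equal, or if it appears more than $\sqrt n$ times at displacement $\bt$. For each $\bt$ there are at most $2n^{3/2}$ such pairs. Call a cell \emph{typical} if it is interior and no two of its neighbours contain a pair which is popular for their displacement. Put $\gamma\coloneqq(\ln n)^{-1/4}$.

If more than $\gamma n^2$ cells are atypical, then for one of at most $K^2$ vectors $\bt$ there are $N\coloneqq\lceil\gamma n^2/(6K^2)\rceil$ disjoint pairs of cells at displacement $\bt$ containing $\bt$-popular pairs. Specify $\bt$, the set of popular pairs, these cells, and then all entries. This shows that the number of such squares is at most
\[
K^24^{n^2}(2n^{3/2})^Nn^{n^2-2N}\le(n/e^{d+3})^{n^2},
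\]
since $K^3=o(\gamma\ln n)$.

Let $\cL$ be the set of remaining squares, which we may assume is non-empty, and choose $L\in\cL$ uniformly. Give the cells independent uniform times in $[0,1]$, and reveal $L$ in this order. Let $N_c$ be the number of symbols which can be added at $c$ to the previously revealed array without making it improper. The chain rule for entropy gives $\ln|\cL|\le\sum_c\ex\ln N_c$.

Fix $L$ and a typical cell $c$ with ports $x_\kappa$. For all but $\tO(\sqrt n)$ symbols $v$, the $K$ elements $[\kappa;x_\kappa,v]$ occur in $L$, with disjoint supports which avoid $c$ and its neighbours. Indeed, for only $\tO(1)$ symbols is one of these elements absent, or does its support meet $c$ or a neighbour. The ports of $c$ are distinct, so two supports can meet only in a cell which contains $v$ and shares two ports with $c$. As $c$ is typical, there are at most $K^2\sqrt n$ such cells.

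Condition on the time $t$ of $c$ and on the times of its neighbours, $j$ of which precede $c$. The conditional expectation of $N_c$ is then at most
\[
n(1-t)^2(1-t^2)^j+\tO(\sqrt n).
\]
For $t\le1-\theta$ the first term is $n^{1-o(1)}$, and so it dominates. For $t>1-\theta$ we use $N_c\le n$. Since $\ex[j\mid t]=2dt$ and $K\theta\ln(1/\theta)=o(1)$, Jensen's inequality gives
\[
\ex[\ln N_c\mid L]\le\ln n+\int_0^1\big(2\ln(1-t)+2dt\ln(1-t^2)\big)\,\mathrm dt+o(1)=\ln n-2-d+o(1).
\]
Using $N_c\le n$ at the atypical cells adds at most $(d+2)\gamma n^2=o(n^2)$ to the total, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{upper} is the upper bound. For the lower bound, take the base given by Lemma~\ref{absorb}. Each almost complete array $P$ yields a $\cD$-balanced Latin square $L_P\supseteq P\setminus P_0$. We can recover $P$ from $L_P$ and the set of empty cells of $P$, which has size at most $\eta n^2$. So each square arises from at most $e^{o(n^2)}$ arrays, and the result follows from Lemma~\ref{count}.
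\end{proof}

\begin{proof}[Proof of Corollary~\ref{roman}]
Apply Theorem~\ref{main} with $\cD=\{(0,i):i\in[k]\}$ for (i), and with $\cD=\{(0,i),(i,0):i\in[k]\}$ for (ii). Both counts are positive for large $n$, and every Roman-$k$ square is Tuscan-$k$.
\end{proof}

\section{Concluding remarks}
We have not optimised the exponent $1/11$, but the formula in Corollary~\ref{roman}(i) does need a polylogarithmic bound on $k$. For $k\ge\ln n$ its value is less than one, whereas Roman-$k$ squares exist whenever $n+1$ is prime. The formula suggests that existence for all large orders persists almost up to this point.

\begin{conj}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a Roman-$k$ square of order $n$ with $k\ge(1-\varepsilon)\ln n$.
\end{conj}

Our method gives no information about the extreme case $k=n-1$, that of Florentine and Vatican squares. It also requires $n$ to be very large, so determining the exact set of orders remains open already for $k=2$.

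\end{document}
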